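\documentclass[12pt]{amsart}
\usepackage{amsthm,amstext,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title[Survival of BRWs in IID environments]{An elementary proof of the survival
asymptotics for branching random walks in IID environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a branching random walk on $\mathbb Z^d$ whose reproduction is
switched off on an IID set of obstacles of density $p=1-q$. Engl\"ander and
Peres showed that, in almost every environment, the probability of being alive
at time $n$ is

{\bf (i)} asymptotic to $2/(qn)$ for critical binary branching;

{\bf (ii)} equal to $\exp[-(C_{d,q}+o(1))\,n/(\log n)^{2/d}]$ for subcritical
branching.

We give a short, self-contained proof of both statements. For (i), an induction
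compares the process with a Galton--Watson process, and no spine or change of
measure is needed. For (ii), we prove, rather than quote, the underlying
asymptotics for one walk among soft traps. Enlargement of obstacles and large
deviation theory are replaced by a first moment bound and by splitting a
function into two parts, one for Cheeger's inequality and one for the
Faber--Krahn inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}

The following process goes back to Engl\"ander and Sieben \cite{ES}. Fix
$d\ge1$ and $p\in(0,1)$, and put $q:=1-p$. Under $\mathbb P_p$, the sites of
$\mathbb Z^d$ independently carry an \emph{obstacle} with probability $p$ and
are \emph{vacant} with probability $q$. We write $\omega$ for the environment,
$K$ for the set of obstacles, and $V$ for the indicator function of $K^c$.

Given $\omega$, start with one particle. In each unit of time every particle,
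independently of the others, jumps to a uniformly chosen neighboring site. Then:
\begin{enumerate}
\item if that site is vacant, the particle is replaced there by $k$ particles
with probability $p_k$, $k\ge0$;
\item if that site carries an obstacle, the particle is left as it is.
\end{enumerate}
Let $P^\omega_x$ be the law of this process started from $x$, and
$P^\omega:=P^\omega_0$. Let $|Z_n|$ be the number of particles at time $n$, and
$S_n:=\{|Z_n|\ge1\}$.

Denote the mean offspring number by $\mu:=\sum_k kp_k$. The \emph{critical case}
is $p_0=p_2=1/2$, and the \emph{subcritical case} is $0<\mu<1$. (The value
$\mu=0$ has to be excluded, since then $P^\omega(S_1)=0$ whenever all neighbors
of the origin are vacant.)

\subsection{Quenched asymptotics; main result}

Let $U\subset\mathbb R^d$ be the open ball of volume one centered at the origin,
and let $\Lambda$ be the principal Dirichlet eigenvalue of $-\Delta$ in $U$.
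Our aim is a new proof of the main theorem of \cite{EP}.

\begin{thm}[Engl\"ander--Peres]\label{main}
For $\mathbb P_p$-almost every $\omega$, the following asymptotics hold as
$n\to\infty$.

{\bf (i) Critical case:}
\[
P^\omega(S_n)\sim\frac{2}{qn}.
\]

{\bf (ii) Subcritical case:}
\[
P^\omega(S_n)=\exp\left[-(C_{d,q}+o(1))\frac{n}{(\log n)^{2/d}}\right],
\]
where, whatever the offspring law,
\[
C_{d,q}=\frac{\Lambda}{2d}\left(\frac{\log(1/p)}{d}\right)^{2/d}.
\]
\end{thm}

The $L\log L$ condition assumed in \cite{EP} is not needed. Beyond textbook
facts on simple random walk and on symmetric matrices, we quote only the
inequalities of Hoeffding and of Faber and Krahn. They are stated below as
\eqref{Hoeffding} and \eqref{FK}.

\subsection{Earlier work; the idea of the proof}

We discuss the two cases in turn.

\medskip
\underline{(i) Critical case:}
The proof in \cite{EP} adapts the size-biased tree argument of Lyons, Pemantle
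and Peres \cite{LPP}, and uses the large deviation theorem of Gantert, K\"onig
and Shi \cite{GKS} for random walk in random scenery. Recently Chen, Gu and Zhao
\cite{CGZ} allowed a second critical offspring law on the obstacles, and proved
the Yaglom theorem conjectured in \cite{EP}. They too work with a spine and with
\cite{GKS}.

It is remarked in \cite{EP}, as an interpretation of the result, that the
obstacles act as a time change. We make this the proof. If time along each line
of descent is counted by visits to vacant sites, then the family tree is an
ordinary Galton--Watson tree. So $P^\omega(S_n)$ can be compared with the
probability that this tree reaches generation $m\approx qn$, and the error is a
probability concerning a single random walk (Lemma~\ref{comparison}). This uses
the fact that nothing happens on obstacles, and we do not treat the more general
model of \cite{CGZ}.

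\medskip
\underline{(ii) Subcritical case:}
As in \cite{EP}, we bound $P^\omega(S_n)$ on both sides by the survival
probability of one walk that is killed with a fixed probability at each visit to
a vacant site. The real difficulty is the asymptotics of that probability. For
this, \cite{EP} refers to Antal's result for hard traps \cite{A94} (see also
\cite{A95}), and notes that its proof, a lattice version of Sznitman's
enlargement of obstacles \cite{Sz}, extends to soft ones. Other known routes
pass through annealed large deviations or Lifshitz tails; see Biskup and K\"onig
\cite{BK}, Fukushima \cite{F} and, for the principal eigenvalue,
S\'anchez-Mendoza \cite{SM}.

We prove the asymptotics directly. The lower bound is the usual one: the walk
goes to a large ball free of vacant sites and stays there. For the upper bound,
let $N$ be the volume of the largest such ball within distance $n$, which is
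about $d\log n/\log(1/p)$. A first moment bound shows that a connected set
appreciably larger than $N$ must have many boundary edges or many vacant sites.
We then write any function as a sum of two parts. The first lives on islands of
volume at most about $N$, and the Faber--Krahn inequality controls it with the
sharp constant. The level sets of the second have only large components, and
Cheeger's argument shows that it is negligible.

The ingredients are borrowed. Counting connected sets by an auxiliary
percolation is a classical device found in Kesten's book \cite{K}. Isoperimetric
bounds for large connected sets are familiar from the study of percolation
clusters \cite{BM,MR}. The passage from isoperimetry to an $L^2$ bound is due to
Cheeger \cite{C}. The splitting is a variant of the \emph{area opening} of image
analysis \cite{V}, and the interpolation in Lemma~\ref{latticeFK} is standard in
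numerical analysis. We have not seen them combined in this way for the trapping
problem.

Part (i) uses only Sections \ref{prelim} and \ref{critical}.

\section{Two preliminary results}\label{prelim}

Let $X$ be simple random walk on $\mathbb Z^d$, and let
\[
T_n:=\sum_{k=1}^nV(X_k)
\]
be the number of its visits to vacant sites. For fixed $\omega$ and $X_0=x$, we
write $Q^\omega_x$ and $\mathcal E^\omega_x$ for probability and expectation,
and we drop the subscript when $x=0$. Since $X$ starts at $0$ under $Q^\omega$,
it stays in $B_n:=[-n,n]^d\cap\mathbb Z^d$ up to time $n$.

Put $\psi(u):=1-\sum_kp_k(1-u)^k$ for $u\in[0,1]$. This function is concave,
with $\psi(0)=0$, $\psi(1)=1-p_0$ and $0\le\psi'\le\mu\le1$. In particular,
\begin{equation}\label{linear}
(1-p_0)u\le\psi(u)\le\mu u.
\end{equation}
Define $s_0:=1$ and $s_{m+1}:=\psi(s_m)$. Thus $s_m$ is the probability that the
Galton--Watson process with offspring law $(p_k)$ reaches generation $m$.

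\begin{lem}[Comparison with a single walk]\label{comparison}
Let $u_n(x):=P^\omega_x(S_n)$. For every $\omega$, every $x$ and all integers
$m,n\ge0$,
\begin{gather}
-Q^\omega_x(T_n>m)\le u_n(x)-s_m\le Q^\omega_x(T_n<m),\label{clock}\\
\mathcal E^\omega_x\big((1-p_0)^{T_n}\big)\le u_n(x)\le
\mathcal E^\omega_x\big(\mu^{T_n}\big).\label{sandwich}
\end{gather}
\end{lem}

\begin{proof}
Let $\psi_y$ be $\psi$ if $y$ is vacant, and the identity otherwise. We have
$u_0\equiv1$, and conditioning on the first step gives
\begin{equation}\label{recursion}
u_n(x)=\frac1{2d}\sum_{y\sim x}\psi_y\big(u_{n-1}(y)\big),
\end{equation}
where $y\sim x$ means that $y$ and $x$ are neighbors. Induction on $n$, using
\eqref{linear}, yields \eqref{sandwich}.

For $m=0$, \eqref{clock} says that $Q^\omega_x(T_n=0)\le u_n(x)\le1$, which
follows from \eqref{sandwich}. For $n=0$ and $m\ge1$ it says that
$0\le1-s_m\le1$. Now let $m,n\ge1$, and assume \eqref{clock} at time $n-1$, for
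all $m$ and $x$. The map $\psi_y$ is nondecreasing and $1$-Lipschitz, and it
sends $s_{m-V(y)}$ to $s_m$. Therefore $\psi_y(u_{n-1}(y))-s_m$ lies between $0$
and $u_{n-1}(y)-s_{m-V(y)}$, and so
\[
-Q^\omega_y\big(V(y)+T_{n-1}>m\big)\le\psi_y\big(u_{n-1}(y)\big)-s_m
\le Q^\omega_y\big(V(y)+T_{n-1}<m\big).
\]
Averaging over $y\sim x$ gives \eqref{clock} at time $n$.
\end{proof}

Hoeffding's inequality \cite{H} states that if $\xi$ is a finite sum of
independent random variables with values in intervals of lengths $a_i$, then
for $t>0$,
\begin{equation}\label{Hoeffding}
\mathsf{Prob}\big(|\xi-\mathsf E\xi|>t\big)\le
2\exp\Big(-2t^2\Big/\sum_ia_i^2\Big).
\end{equation}

\begin{lem}[Time spent on vacant sites]\label{time}
For $\mathbb P_p$-almost every $\omega$,
\[
\eta_n:=Q^\omega\big(|T_n-qn|>n^{9/10}\big)=o(1/n).
\]
\end{lem}

\begin{proof}
Let $\ell(x)$ be the number of visits of $X$ to $x$ at times $1,\dots,n$. The
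sum of the coordinates of $X$ is a one-dimensional simple random walk. Hence,
after each visit to $x$, the walk avoids $x$ during the next $2n$ steps with
probability at least $\binom{2n}{n}4^{-n}\ge1/(2\sqrt n)$. By the strong Markov
property, $\ell(x)>n^{3/5}$ has probability at most
$(1-1/(2\sqrt n))^{\lfloor n^{3/5}\rfloor}$.

Now fix a path with $\max_x\ell(x)\le n^{3/5}$, so that
$\sum_x\ell(x)^2\le n^{8/5}$. Under $\mathbb P_p$, the sum
$T_n=\sum_x\ell(x)V(x)$ has independent terms and mean $qn$, so
\eqref{Hoeffding} applies to it. Altogether,
\[
\mathbb E_p\,\eta_n\le
(2n+1)^d\Big(1-\frac1{2\sqrt n}\Big)^{\lfloor n^{3/5}\rfloor}+2e^{-2n^{1/5}}.
\]
This decays faster than any power of $n$. Thus $\sum_nn\eta_n$ has finite mean,
and its terms tend to zero almost surely.
\end{proof}

\section{Further preparation: A Poincar\'e inequality for the subcritical
case}\label{prep}

For finitely supported $f:\mathbb Z^d\to\mathbb R$ we write
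\[
\|f\|^2:=\sum_xf(x)^2,\qquad
\|\nabla f\|^2:=\sum_{\{x,y\}}\big(f(x)-f(y)\big)^2,
\]
where the second sum runs over the unoriented edges of $\mathbb Z^d$. For a
finite set $A\subset\mathbb Z^d$, let $\partial A$ be the set of edges with
exactly one endpoint in $A$. Connectedness refers to the nearest neighbor graph.

A \emph{cell} is a cube $x+[0,1]^d$ with $x\in\mathbb Z^d$; every edge lies in
$2^{d-1}$ cells. Let $v(A)$ be the number of cells with at least one vertex in
$A$. Then $v$ is increasing in $A$, and
\begin{equation}\label{volume}
|A|\le v(A)\le|A|+2^{d-1}|\partial A|.
\end{equation}
Indeed, a cell $x+[0,1]^d$ with $x\in A$ is always counted, and any other
counted cell contains an edge of $\partial A$.

\subsection{Small sets}

The Faber--Krahn inequality (see \cite[Section 3.2]{He}) states that every
compactly supported Lipschitz function $G$ on $\mathbb R^d$ satisfies
\begin{equation}\label{FK}
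\Lambda\int G^2\le\mathrm{vol}(\{G\ne0\})^{2/d}\int|\nabla G|^2.
\end{equation}

\begin{lem}[Faber--Krahn on the lattice]\label{latticeFK}
Let $c_d:=(d\,2^{d-1})^{1/2}$. If $g$ vanishes outside a finite set $A$, then
\[
\|g\|\le\big(\Lambda^{-1/2}v(A)^{1/d}+c_d\big)\|\nabla g\|.
\]
\end{lem}

\begin{proof}
Extend $g$ to a function $G$ on $\mathbb R^d$ that is affine in each coordinate
on each cell. Then $\mathrm{vol}(\{G\ne0\})\le v(A)$. On a cell, $\partial_iG$
is a weighted average of the increments of $g$ along the $2^{d-1}$ edges in
direction $i$, and each weight has integral $2^{1-d}$ over the cell. Jensen's
inequality and summation over the cells give
$\int|\nabla G|^2\le\|\nabla g\|^2$.

On the cell $x+[0,1]^d$, the function $G$ is a weighted average of the values of
$g$ at the vertices, and each vertex is joined to $x$ by at most $d$ edges of
the cell. So $(G-g(x))^2$ is at most $d$ times the sum of the squared increments
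of $g$ along the edges of the cell. Summing again, the step function equal to
$g(x)$ on $x+[0,1)^d$ is within $c_d\|\nabla g\|$ of $G$ in $L^2(\mathbb R^d)$.
This step function has norm $\|g\|$, and the lemma follows from \eqref{FK}.
\end{proof}

\subsection{Large sets}

Put
\[
N=N_n:=\frac{d\log n}{\log(1/p)},\qquad b(A):=|\partial A|+|A\cap K^c|.
\]
For the rest of this section fix $\epsilon>0$. Given $n$, call a finite set $A$
\emph{large} if it is connected and $v(A)>(1+\epsilon)N$.

\begin{lem}[Isoperimetry]\label{iso}
There is a constant $c_1=c_1(d,p,\epsilon)$ such that, $\mathbb P_p$-almost
surely, for all sufficiently large $n$, every large set $A\subset B_n$ satisfies
$|A|\le c_1b(A)$.
\end{lem}

\begin{proof}
For $\delta\in(0,1)$ let $\gamma:=\log\frac{1-\delta}{p+q\delta}$. Since
$\gamma\to\log(1/p)$ as $\delta\to0$, we can fix $\delta$ such that $\gamma>0$
and
\begin{equation}\label{delta}
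\frac{d+\delta}{\gamma}<\Big(1+\frac\epsilon2\Big)\frac{d}{\log(1/p)}.
\end{equation}
Let $A$ be finite and connected, and let $x\in A$. As
$\mathbb E_p\,\delta^{|A\cap K^c|}=(p+q\delta)^{|A|}$, we have
\[
\mathbb E_p\big(e^{\gamma|A|}\delta^{b(A)}\big)
=(1-\delta)^{|A|}\delta^{|\partial A|}.
\]
The right side is at most the probability that $A$ is the open cluster of $x$ in
site percolation with parameter $1-\delta$. Its sum over all finite connected
$A\ni x$ is therefore at most one. Consequently
\[
M:=\sum_{x\in\mathbb Z^d}(1+|x|_\infty)^{-d-\delta}
\sum_{A\ni x}e^{\gamma|A|}\delta^{b(A)}
\]
has finite mean, and is almost surely finite. Each term is at most $M$, so for
every $n$ and every nonempty connected $A\subset B_n$,
\[
\gamma|A|\le\log M+(d+\delta)\log(1+n)+b(A)\log(1/\delta).
\]
By \eqref{delta} and \eqref{volume}, once $n$ is sufficiently large, all these
sets satisfy
\[
v(A)\le(1+\epsilon/2)N+c\,b(A),\qquad c:=\gamma^{-1}\log(1/\delta)+2^{d-1}.
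\]
If $A$ is large, then $N<v(A)/(1+\epsilon)$, and we obtain
$c\,b(A)\ge\frac{\epsilon}{2+2\epsilon}v(A)\ge\frac{\epsilon}{2+2\epsilon}|A|$.
\end{proof}

\subsection{Splitting a function in two}

Let $\kappa_n:=\Lambda^{-1/2}\big((1+\epsilon)N\big)^{1/d}$.

\begin{lem}[Poincar\'e inequality]\label{poincare}
There is a constant $c_2=c_2(d,p,\epsilon)$ such that, $\mathbb P_p$-almost
surely, for all sufficiently large $n$, every $f\ge0$ vanishing outside $B_n$
satisfies
\[
\|f\|\le(\kappa_n+c_2)\|\nabla f\|+c_2\|Vf\|.
\]
\end{lem}

\begin{proof}
Take $\omega$ and $n$ for which the conclusion of Lemma~\ref{iso} holds. For
$x\in\mathbb Z^d$ define
\[
h(x):=\max\Big\{\min_Af:\ A\text{ is large and }x\in A\Big\},\qquad
g(x):=f(x)-h(x).
\]
The maximum is attained because $f$ takes finitely many values, and
$0\le h\le f$. We first observe that
\begin{equation}\label{step}
x\sim y\ \text{ and }\ h(x)>h(y)\quad\Longrightarrow\quad g(y)=0.
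\end{equation}
Indeed, if $A$ attains the maximum at $x$, then $A\cup\{y\}$ is also large, so
$h(y)\ge\min\{h(x),f(y)\}$. Since $h(y)<h(x)$, this forces $h(y)=f(y)$.

On an edge as in \eqref{step}, both $h(x)-h(y)$ and $g(x)-g(y)$ are nonnegative,
and their sum is $f(x)-f(y)$. On an edge with $h(x)=h(y)$, the increments of $g$
and $f$ agree. Hence
\begin{equation}\label{gradients}
\|\nabla g\|\le\|\nabla f\|,\qquad\|\nabla h\|\le\|\nabla f\|.
\end{equation}

\emph{The part $g$.} Let $A$ be a component of $\{g>0\}$. By \eqref{step}, $h$
is constant on $A$, and this constant is strictly less than $\min_Af$. By the
definition of $h$, the set $A$ is not large. So Lemma~\ref{latticeFK} gives
$\|g\mathbb I_A\|\le(\kappa_n+c_d)\|\nabla(g\mathbb I_A)\|$, where
$\mathbb I_A$ is the indicator of $A$. No edge joins two different components,
so squaring and summing over $A$ yields
\begin{equation}\label{gbound}
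\|g\|\le(\kappa_n+c_d)\|\nabla g\|.
\end{equation}

\emph{The part $h$.} If $A$ attains the maximum at $x$, then $h\ge h(x)$ on all
of $A$. Thus, for $t>0$, every component of $\{h^2>t\}\subset B_n$ contains a
large set, and so is large. Apply Lemma~\ref{iso} to each component and add up:
\begin{align*}
\|h\|^2=\int_0^\infty\big|\{h^2>t\}\big|\,\mathrm dt
&\le c_1\int_0^\infty b\big(\{h^2>t\}\big)\,\mathrm dt\\
&=c_1\sum_{\{x,y\}}\big|h(x)^2-h(y)^2\big|+c_1\|Vh\|^2.
\end{align*}
Since $\sum_{\{x,y\}}(h(x)+h(y))^2\le4d\|h\|^2$, the Cauchy--Schwarz inequality
bounds the last sum over edges by $2\sqrt d\,\|\nabla h\|\,\|h\|$. Also
$\|Vh\|^2\le\|Vf\|\,\|h\|$. Therefore
\begin{equation}\label{hbound}
\|h\|\le2\sqrt d\,c_1\|\nabla h\|+c_1\|Vf\|.
\end{equation}
Add \eqref{gbound} and \eqref{hbound}, and use \eqref{gradients}.
\end{proof}

\section{Proof of Theorem \ref{main} --- critical case}\label{critical}

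Here $\psi(u)=u-u^2/2$. Hence $s_m\downarrow0$ and
\begin{equation}\label{Kolmogorov}
\frac1{s_{m+1}}-\frac1{s_m}=\frac1{2-s_m}\longrightarrow\frac12,
\end{equation}
which gives Kolmogorov's estimate $s_m\sim2/m$. For large $n$, apply the two
halves of \eqref{clock} with $m_+:=\lceil qn+n^{9/10}\rceil$ and
$m_-:=\lfloor qn-n^{9/10}\rfloor$, respectively:
\[
s_{m_+}-\eta_n\le P^\omega(S_n)\le s_{m_-}+\eta_n.
\]
Both $s_{m_+}$ and $s_{m_-}$ are asymptotic to $2/(qn)$, while $\eta_n=o(1/n)$
almost surely by Lemma~\ref{time}. \qed

\begin{rem*}[Yaglom limit]
The same argument recovers the theorem of \cite{CGZ} for this model. For
$a\in(0,1)$, the function $u_n(x):=1-E^\omega_x\big((1-a)^{|Z_n|}\big)$ solves
\eqref{recursion} with $u_0\equiv a$. If we also start from $s_0:=a$, the proof
of \eqref{clock} is unchanged; the case $m=0$ follows from
$aQ^\omega_x(T_n=0)\le u_n(x)\le a$. Take $a=1-e^{-t/n}$ with $t>0$. The
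identity in \eqref{Kolmogorov} gives $1/s_m=1/a+m/2+\mathcal O(ma)$, so
$nu_n(0)\to(1/t+q/2)^{-1}$. Dividing by $nP^\omega(S_n)\to2/q$, we get
\[
E^\omega\big(e^{-t|Z_n|/n}\mid S_n\big)\longrightarrow\frac1{1+tq/2}.
\]
Thus, for almost every $\omega$, the law of $|Z_n|/n$ given $S_n$ converges to
the exponential law with mean $q/2$.
\end{rem*}

\section{Proof of Theorem \ref{main} --- subcritical case}

Put
\[
\lambda_n:=\frac{\Lambda}{2d\,N^{2/d}}=\frac{C_{d,q}}{(\log n)^{2/d}}.
\]
Since $0<1-p_0\le\mu<1$, by \eqref{sandwich} it is enough to show that for each
$\theta\in(0,1)$, almost surely,
\begin{equation}\label{goal}
\log\mathcal E^\omega\big(\theta^{T_n}\big)\sim-n\lambda_n.
\end{equation}
Fix $\epsilon\in(0,1)$. Let $\Pi$ be the transition operator of $X$, and recall
that
\begin{equation}\label{form}
\langle f,\Pi f\rangle=\|f\|^2-\frac1{2d}\|\nabla f\|^2.
\end{equation}
We use twice the Perron--Frobenius fact that the norm of a finite symmetric
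matrix with nonnegative entries is an eigenvalue, with a nonnegative
eigenvector.

\subsection{Upper bound}

Let $W$ denote the function $\theta^{V/2}\mathbb I_{B_n}$, and also
multiplication by it. Let $\rho$ be the norm of the symmetric matrix
$H:=W\Pi W$ on $B_n$. The walk does not leave $B_n$ by time $n$, so
\begin{equation}\label{spectral}
\mathcal E^\omega\big(\theta^{T_n}\big)=\big(\Pi WH^{n-1}W\big)(0)
\le\rho^{n-1}\|W\|\le\rho^{n-1}(2n+1)^{d/2},
\end{equation}
where $H^{n-1}$ is applied to the function $W$, and $\|W\|$ is the norm of that
function.

Take $\phi\ge0$ supported in $B_n$ with $\|\phi\|=1$ and $H\phi=\rho\phi$, and
put $f:=W\phi$. Then $\rho=\langle f,\Pi f\rangle\le\|f\|^2$ and
$1=\|f\|^2+(\theta^{-1}-1)\|Vf\|^2$. By \eqref{form},
\[
1-\rho=\frac1{2d}\|\nabla f\|^2+(\theta^{-1}-1)\|Vf\|^2.
\]
Each term on the right is at most $1-\rho$. So Lemma~\ref{poincare} shows that
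almost surely, for large $n$,
\[
\sqrt\rho\le\|f\|\le\big(\sqrt{2d}\,\kappa_n+c_3\big)\sqrt{1-\rho},
\]
with $c_3=c_3(d,p,\epsilon,\theta)$. This is where $\theta$ drops out, because
$\kappa_n\to\infty$. Indeed, rearranging gives
\[
1-\rho\ge\frac1{1+(\sqrt{2d}\,\kappa_n+c_3)^2}\sim(1+\epsilon)^{-2/d}\lambda_n.
\]
Insert this in \eqref{spectral}. Since $\log\rho\le-(1-\rho)$ and
$\log n=o(n\lambda_n)$,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac{\log\mathcal E^\omega(\theta^{T_n})}{n\lambda_n}
\le-(1+\epsilon)^{-2/d}\qquad\text{almost surely.}
\end{equation}

\subsection{Lower bound}

Let $r:=((1-\epsilon)N)^{1/d}$, $A:=rU\cap\mathbb Z^d$ and
$R:=\lfloor n^{1-\epsilon/2}\rfloor$. Since $|A|\sim(1-\epsilon)N$, a given
translate of $A$ lies in $K$ with probability
$p^{|A|}=n^{-d(1-\epsilon)+o(1)}$. The box $B_R$ contains
$n^{d(1-\epsilon/2)+o(1)}$ disjoint translates of $A$. The probability that none
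of them lies in $K$ is at most $\exp(-n^{d\epsilon/2+o(1)})$, which is summable.
By the Borel--Cantelli lemma, almost surely, for all large $n$ there is a
translate $A'$ of $A$ inside $K\cap B_R$.

Let $\sigma\le1$ be the norm of the matrix $\Pi$ restricted to $A$, or
equivalently to $A'$. Choose $\Phi\in C_c^\infty(U)$ with $\int\Phi^2=1$ and
$\int|\nabla\Phi|^2\le(1+\epsilon)\Lambda$. The function $f(x):=\Phi(x/r)$ on
$\mathbb Z^d$ vanishes outside $A$. By Riemann sums, $\|f\|^2\sim r^d$ and
$\|\nabla f\|^2\sim r^{d-2}\int|\nabla\Phi|^2$. Hence, by \eqref{form},
\[
1-\sigma\le\frac{\|\nabla f\|^2}{2d\,\|f\|^2}
\le\frac{1+\epsilon+o(1)}{(1-\epsilon)^{2/d}}\,\lambda_n.
\]
Let $\phi\ge0$ be an eigenvector for $\sigma$ on $A'$, scaled so that
$\max\phi=\phi(z)=1$. For every $k\ge0$,
\[
Q^\omega_z(X_1,\dots,X_k\in A')\ge
\mathcal E^\omega_z\big(\phi(X_k);\,X_1,\dots,X_k\in A'\big)=\sigma^k.
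\]
Now make the walk follow a fixed shortest path from $0$ to $z$, which takes at
most $dR\le n$ steps, and then stay in $A'\subset K$ until time $n$. This gives
\[
\mathcal E^\omega\big(\theta^{T_n}\big)\ge\Big(\frac\theta{2d}\Big)^{dR}\sigma^n.
\]
Since $R=o(n\lambda_n)$ and $\lambda_n\to0$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac{\log\mathcal E^\omega(\theta^{T_n})}{n\lambda_n}
\ge-\frac{1+\epsilon}{(1-\epsilon)^{2/d}}\qquad\text{almost surely.}
\end{equation}
Letting $\epsilon\to0$ along a sequence in \eqref{upper} and \eqref{lower}
proves \eqref{goal}, and with it the theorem. \qed

\begin{thebibliography}{99}

\bibitem{A94} P. Antal, \emph{Trapping problems for the simple random walk},
Ph.D. thesis, ETH Z\"urich, 1994.

\bibitem{A95} P. Antal, Enlargement of obstacles for the simple random walk,
\emph{Ann. Probab.} \textbf{23} (1995), 1061--1101.

\bibitem{BM} I. Benjamini and E. Mossel, On the mixing time of a simple random
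walk on the super critical percolation cluster, \emph{Probab. Theory Related
Fields} \textbf{125} (2003), 408--420.

\bibitem{BK} M. Biskup and W. K\"onig, Long-time tails in the parabolic Anderson
model with bounded potential, \emph{Ann. Probab.} \textbf{29} (2001), 636--682.

\bibitem{C} J. Cheeger, A lower bound for the smallest eigenvalue of the
Laplacian, in \emph{Problems in Analysis}, Princeton Univ. Press, 1970,
195--199.

\bibitem{CGZ} X. Chen, C. Gu and Z. Zhao, Branching random walk in random
environment, arXiv:2608.13084 (2026).

\bibitem{EP} J. Engl\"ander and Y. Peres, Survival asymptotics for branching
random walks in IID environments, \emph{Electron. Commun. Probab.} \textbf{22}
(2017), no.~29, 1--12.

\bibitem{ES} J. Engl\"ander and N. Sieben, Critical branching random walk in an
IID environment, \emph{Monte Carlo Methods Appl.} \textbf{17} (2011), 169--193.

\bibitem{F} R. Fukushima, From the Lifshitz tail to the quenched survival
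asymptotics in the trapping problem, \emph{Electron. Commun. Probab.}
\textbf{14} (2009), 435--446.

\bibitem{GKS} N. Gantert, W. K\"onig and Z. Shi, Annealed deviations of random
walk in random scenery, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
\textbf{43} (2007), 47--76.

\bibitem{He} A. Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic
Operators}, Birkh\"auser, 2006.

\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random
variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{K} H. Kesten, \emph{Percolation Theory for Mathematicians},
Birkh\"auser, 1982.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres, Conceptual proofs of $L\log L$
criteria for mean behavior of branching processes, \emph{Ann. Probab.}
\textbf{23} (1995), 1125--1138.

\bibitem{MR} P. Mathieu and E. Remy, Isoperimetry and heat kernel decay on
percolation clusters, \emph{Ann. Probab.} \textbf{32} (2004), 100--128.

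\bibitem{SM} D. S\'anchez-Mendoza, Principal eigenvalue and landscape function
of the Anderson model on a large box, arXiv:2203.01059 (2022).

\bibitem{Sz} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media},
Springer, 1998.

\bibitem{V} L. Vincent, Morphological area openings and closings for grey-scale
images, in \emph{Shape in Picture}, Springer, 1994, 197--208.

\end{thebibliography}

\end{document}
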